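\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\an}{\mathfrak{a}_n}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Sing}{\mathrm{Sing}^{\infty}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\pr}{\mathrm{pr}}

\title{A multiplicative van Est theorem for diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

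\begin{document}

\begin{abstract}
Let $M$ be a closed manifold and $G$ an open subgroup of $\Diff(M)$. Bott and Haefliger predicted that the smooth cohomology of $G$ is the equivariant cohomology of the space of sections which computes the Gelfand--Fuks cohomology of $M$. Nariman recently obtained an isomorphism of graded vector spaces, and left open its compatibility with products. We prove that the two cochain algebras are joined by explicit multiplicative quasi-isomorphisms, so that cup products and Massey products agree. As a corollary, we determine the stable smooth cohomology ring of the diffeomorphism groups of surfaces.
\end{abstract}

\maketitle

\noindent\textsc{Keywords.} Diffeomorphism groups, Gelfand--Fuks cohomology, Secondary classes, Real homotopy theory

\noindent\textsc{MSC.} 57R32, 17B56, 22E41, 55P62, 58D05

\section{Introduction}

The characteristic classes of flat bundles with fibre a closed $n$-manifold $M$ form the cohomology of $\Diff(M)$ regarded as a discrete group, about which little is known. The classes that come with a formula, such as the fibre integral of the Godbillon--Vey class, are represented by cocycles which depend smoothly on the diffeomorphisms. One is thus led to the algebra $C^\bullet_\sm(G)$ of smooth real cochains on an open subgroup $G\subset\Diff(M)$, endowed with the cup product. The relations in its cohomology ring $H^\bullet_\sm(G)$ are identities between characteristic classes which hold for all flat bundles. For a finite-dimensional Lie group with finitely many components, van Est's theorem computes this ring from the Lie algebra and a maximal compact subgroup. In general no compact subgroup can play this role in $\Diff(M)$.

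The corresponding problem for the Lie algebra $\Vect(M)$ was solved by Haefliger \cite{Hae76} and by Bott and Segal \cite{BS}. Let $X$ be the restriction of the universal principal $\GL_n(\C)$-bundle to the $2n$-skeleton of the Schubert decomposition of $B\GL_n(\C)$, and let $S$ be the space of sections of
\[ \mathrm{Fr}(M)\times_{\GL_n(\R)}X\longrightarrow M . \]
Then the continuous cohomology of $\Vect(M)$ is $H^\bullet(S;\R)$. The group $G$ acts on $S$, and in \cite[p.~217]{Bot} Bott records the belief, shared with Haefliger, that $H^\bullet_\sm(G)$ is the cohomology of $EG\times_GS$. When $G$ retracts onto a compact subgroup, this can be approached through relative Lie algebra cohomology, as Haefliger did for the circle and Prigge for the $3$-sphere (\cite{Hae78}, \cite{Pri}). For arbitrary $M$, Nariman \cite[Theorem 1.2]{Nar} has just established an isomorphism of \emph{graded vector spaces}, working with continuous cochains. He points out after the statement that compatibility with cup products seems likely, but is lost in the course of his proof. Our main result settles this question, at the level of cochains.

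\begin{thm}\label{tmain}
Let $M$ be a closed manifold and $G$ an open subgroup of $\Diff(M)$. The differential graded algebras $C^\bullet_\sm(G)$ and $C^\bullet_{\mathrm{sing}}(EG\times_GS;\R)$ are joined by a chain of multiplicative quasi-isomorphisms. It induces an isomorphism of $H^\bullet(BG;\R)$-algebras
\[ H^\bullet_\sm(G)\cong H^\bullet(EG\times_GS;\R) \]
which preserves Massey products of all orders.
\end{thm}

There is no hypothesis of orientability, nor any on the homotopy type of $G$. We use smooth cochains, as Bott does. Their inclusion into continuous cochains is multiplicative, so the comparison of the two theories recalled in \cite[\S1]{Nar} carries the theorem over to continuous cohomology. We neither reprove nor use that comparison.

Theorem \ref{tmain} is deduced from the following version of the Bott--Segal--Haefliger theorem for families.

\begin{thm}\label{tfam}
Let $Q\to B$ be a smooth principal $G$-bundle over a smoothly paracompact manifold. There is a commutative differential graded $\Omega(B)$-algebra $\P(B)$, together with quasi-isomorphisms of $\Omega(B)$-algebras
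\[ \Omega(Q)^G\longleftarrow\P(B)\longrightarrow\Omega(Q\times_GS). \]
\end{thm}

Here is the reason why products cause no difficulty in our approach. Let $E=Q\times_GM$. After pulling $E$ back to $Q$, or to $Q\times_GS$, its vertical tangent bundle (complexified in the second case) acquires a second connection whose characteristic forms vanish above degree $2n$. In the first case this is Bott's vanishing theorem, and in the second it is due to the dimension of the skeleton. So the same algebra of Chern--Simons forms is present on both sides. An element of $\P(B)$ is a rule for multiplying such forms at several points of a fibre and pairing the result with a current. Both arrows consist in applying the rule, hence are strictly multiplicative. Since currents are natural under diffeomorphisms, no homotopy coherence has to be controlled.

Over a point, $\P$ is a variant of the Sullivan--Haefliger model of a space of sections (\cite{Hae76}, \cite{Hae82}), written as a higher Hochschild complex in the sense of \cite{Pir}, and the two quasi-isomorphisms are essentially Haefliger's theorems. We prove them because we need them for our particular maps. The arguments there are classical: the diagonal filtration comes from \cite{GF69}, and the use of dilations and of \v Cech complexes from \cite{BS}. The reduction of the problem to a fibre over $BG$ is also the strategy of \cite{Nar}, where it is carried out with $\infty$-local systems and the factorization algebras of \cite{HK}. Our proofs of Theorems \ref{tmain} and \ref{tfam} do not depend on these two papers.

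For surfaces, \cite{Nar} computes the stable Betti numbers and the subring generated by the Miller--Morita--Mumford classes $\kappa_i$. We obtain the whole stable ring.

\begin{thm}\label{tsurf}
Let $\Sigma_g$ be a closed oriented surface of genus $g$. In degrees at most $(2g-2)/3$, the ring $H^\bullet_\sm(\Diff_+(\Sigma_g))$ coincides with
\[ \R[\kappa_1,\kappa_2]\otimes\Lambda(u_3,u_3',u_5,u_5'), \]
where $\deg\kappa_i=2i$ and $u_j,u'_j$ are explicit fibre integrals of secondary classes, of degree $j$.
\end{thm}

Whether $H^\bullet_\sm(G)$ injects into the cohomology of the discrete group is a separate problem, about which we claim nothing.

\medskip
\emph{Organization of the paper.} Section \ref{svanest} replaces smooth cochains by invariant forms. Section \ref{ssec} introduces the secondary forms, and Section \ref{scur} the algebra $\P$. Section \ref{scomp} treats the case where $B$ is a point and deduces Theorems \ref{tfam} and \ref{tmain}. Section \ref{ssurf} proves Theorem \ref{tsurf}.

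\section*{General notations}

\subsection*{Differential geometry}
$M$ is a closed manifold of dimension $n\geq1$. Other manifolds may be modelled on Fr\'echet spaces. Smooth maps and forms, possibly vector-valued, are those of the convenient calculus \cite{KM}, in which the exponential law and the homotopy formula for forms hold. A regular, second countable manifold whose model spaces are defined by Hilbert seminorms is smoothly paracompact (\cite[16.10]{KM}). This applies to the manifolds of smooth sections and of embeddings below, and to their quotients $\E/G$ and $\E\times_GS$.

\subsection*{Algebras}
Coefficients are real and signs follow the Koszul rule. $\Lambda V$ is the free graded commutative algebra on $V$. We write $C(M)$ for the continuous Chevalley--Eilenberg algebra of $\Vect(M)$, which is the algebra $\Omega(G)^G$ of right invariant forms, and $C(\an)$ for that of the Lie algebra $\an$ of formal vector fields in $n$ variables.

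\subsection*{Simplicial forms}
For a simplicial set $Y$, let $A(Y)$ be the algebra of compatible families of smooth forms on its simplices. It is naturally joined to the cochain algebra of $Y$ by multiplicative quasi-isomorphisms (\cite[\S\S10--11]{FHT}). For a smoothly paracompact manifold $N$, the smooth singular complex $\Sing N$ computes singular cohomology, and $\Omega(N)\to A(\Sing N)$ is a quasi-isomorphism. This is de Rham's theorem, with its usual proof by partitions of unity (cf. \cite[\S34]{KM}).

\section{Smooth cochains and invariant forms}\label{svanest}

Let $\E$ be the manifold of embeddings of $M$ in $\ell^2$, on which $G$ acts from the right by composition. Then $\E\to\E/G$ is a smooth principal $G$-bundle (\cite[44.24]{KM}). The manifold $\E$ is smoothly contractible: a first linear homotopy moves all embeddings into the even coordinates of $\ell^2$, and a second one joins them to a fixed embedding in the odd coordinates. We take $EG=\E$ and $BG=\E/G$.

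We use homogeneous cochains, so $C^p_\sm(G)$ consists of the smooth functions on $G^{p+1}$ which are invariant under right translation. The next proposition is van Est's argument; compare \cite{BT}.

\begin{prop}\label{pvanest}
There are quasi-isomorphisms of differential graded algebras
$C^\bullet_\sm(G)\to D\leftarrow\Omega(\E)^G$.
\end{prop}

\begin{proof}
Let $D^{p,q}$ be the space of smooth families $f(g_0,\ldots,g_p)\in\Omega^q(\E)$ such that
\[ g^*f(g_0g,\ldots,g_pg)=f(g_0,\ldots,g_p)\qquad\text{for all }g\in G . \]
With the group coboundary $\delta$, the de Rham differential, and the product which combines the cup and wedge products, the total complex $D$ is a differential graded algebra. It contains $C^\bullet_\sm(G)$ and $\Omega(\E)^G$ as subalgebras.

Setting $g_p=1$ identifies $D^{p,\bullet}$ with the smooth families of forms on $\E$ parametrized by $G^p$. By the homotopy formula for the contraction of $\E$, this is a resolution of $C^p_\sm(G)$.

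Next take a smooth partition of unity $(\varphi_a)$ on $\E/G$ subordinate to a trivializing cover $(U_a)$, and equivariant maps $\gamma_a:\E|_{U_a}\to G$. For $f\in D^{p,q}$, define the value of $hf$ at $e\in\E$ by
\[ (hf)(g_1,\ldots,g_p)_e=\sum_a\varphi_a(e)\,f(\gamma_a(e),g_1,\ldots,g_p)_e . \]
Then $hf\in D^{p-1,q}$, where $D^{-1,q}=\Omega^q(\E)^G$, and $\delta h+h\delta=1$. So $D^{\bullet,q}$ is a resolution of $\Omega^q(\E)^G$. The double complex lies in the first quadrant, whence the result.
\end{proof}

The inclusion $\Omega(\E/G)\subset\Omega(\E)^G$ gives $H^\bullet_\sm(G)$ its structure of $H^\bullet(BG;\R)$-algebra.

\section{Secondary characteristic forms}\label{ssec}

\subsection{The universal algebra}
Let $R=\R[c_1,\ldots,c_n]$ and $R'=\R[c'_1,\ldots,c'_n]$, with $c_k,c'_k$ of degree $2k$, and let $J\subset R'$ be the ideal of elements of degree greater than $2n$. Set
\[ W=R\otimes\Lambda(y_1,\ldots,y_n)\otimes R'/J,\qquad dy_k=c'_k-c_k,\qquad \Wb=W/R^+W . \]
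We fix a minimal relative Sullivan model (\cite[\S14]{FHT}), that is, a quasi-isomorphism of $R$-algebras
\[ \m=(R\otimes\Lambda V,d)\longrightarrow W,\qquad dV\subset (R^+\otimes\Lambda V)+\Lambda^{\geq2}V . \]
Both sides are semifree $R$-modules, so reduction modulo $R^+$ gives a minimal model $\Lambda V\to\Wb$. The algebra $\Wb$ is finite-dimensional and agrees with the acyclic algebra $\Lambda(y_k)\otimes R'$ up to degree $2n+1$. Therefore $V$ is finite-dimensional in each degree, and zero in degrees $\leq 2n$.

Give $R$ the \emph{weight} $0$, and a homogeneous $v\in V$ the weight $\deg v-2>0$.

\begin{lem}\label{lweight}
The differential of $\m$ strictly lowers weights.
\end{lem}

\begin{proof}
A monomial $r\,v_1\cdots v_l$ of $dv$, with $r\in R$, has weight $\deg v+1-\deg r-2l$. So we need $\deg r+2l\geq4$. This is clear if $l\geq2$. If $l=1$, then $\deg r\geq2$ by minimality. If $l=0$, then $\deg r\geq2n+2$.
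\end{proof}

\subsection{A smooth model of $X$}
The $2n$-skeleton of $B\GL_n(\C)$ is homotopy equivalent to a finite simplicial complex $L$ of dimension $2n$. Embed $L$ linearly in a Euclidean space, and let $Z$ be an open neighbourhood with a deformation retraction $\rho:Z\to L$. Choose a smooth partition of unity $(\varphi_a)$ on $Z$, indexed by the vertices $a$ of $L$ and subordinate to the preimages of their open stars. Then $f=\sum\varphi_a\,a$ is a smooth map $Z\to L\subset Z$, homotopic to $\rho$ and hence to the identity. Its image lies in finitely many affine subspaces of dimension $\leq 2n$, so its rank is at most $2n$.

Pull back by $f$ a Hermitian bundle with unitary connection which represents the universal bundle on $Z$. We get a bundle $\xi$ with a unitary connection $\nabla^\xi$, all of whose characteristic forms of degree greater than $2n$ vanish. From now on $X$ is the frame bundle of $\xi$, and $S$ is the manifold of \emph{smooth} bundle maps $TM\otimes\C\to\xi$ which are bijective on the fibres. This does not change the weak homotopy type of $EG\times_GS$. Since the Schubert cells have even dimension, $X$ is $2n$-connected.

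\subsection{Two characteristic homomorphisms}\label{stwo}
Let $Q\to B$ be as in Theorem \ref{tfam} and $E=Q\times_GM$. Choose a metric $\mathsf g$ on the vertical tangent bundle $T_vE$, and a metric connection $\nabla^0$ on $T_vE$ which restricts to the Levi-Civita connection $\nabla$ of each fibre. In a trivialization over $U\subset B$ one may take $d_U+\frac12\mathsf g^{-1}d_U\mathsf g+\nabla$, and a partition of unity on $B$ glues these together.

Write $\det(1+tA)=\sum\sigma_k(A)t^k$. The Chern forms of a complex connection are defined by the polynomials $(i/2\pi)^k\sigma_k$. For a \emph{real} connection we use instead the polynomials
\begin{equation}\label{ereal}
(-1)^{\lfloor k/2\rfloor}(2\pi)^{-k}\sigma_k .
\end{equation}
The two conventions agree for $\nabla^0$, because $\sigma_k$ vanishes on skew-symmetric matrices when $k$ is odd. The Chern forms of $\nabla^0$ make $\Omega(E)$ an $R$-algebra, and likewise $\Omega(E_T)$ for any manifold $T\to B$, where $E_T=T\times_BE$.

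\emph{First case: $T=Q$.} Here $E_Q=Q\times M$ and $T_vE$ pulls back to $\pr^*TM$. Let $\nabla^1$ be the connection which is trivial along $Q$ and equal to the Levi-Civita connection on each $\{q\}\times M$. It is $G$-invariant. Every term of its curvature contains a differential along $M$, so its characteristic forms vanish above degree $2n$. Send $c'_k$ to the Chern form \eqref{ereal} of $\nabla^1$, and $y_k$ to the Chern--Simons form of the segment from $\nabla^0$ to $\nabla^1$. We obtain a homomorphism of differential graded $R$-algebras
\[ \theta:\m\longrightarrow W\longrightarrow\Omega(E_Q)^G . \]

\emph{Second case: $T=S_Q:=Q\times_GS$.} Over $E_{S_Q}$ there is a tautological bundle map from $T_vE\otimes\C$ to $\xi$. Let $\nabla^1$ be the pullback of $\nabla^\xi$. Its Chern forms are real, and their products vanish above degree $2n$. Send $c'_k$ to these forms and $y_k$ to the real part of the Chern--Simons form. We obtain
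\[ \eta:\m\longrightarrow W\longrightarrow\Omega(E_{S_Q}). \]

Suppose now that $B$ is a point, so $Q=G$ and $E=M$. We then describe $E_Q$ as $G\times E$, so that $G$ acts on the first factor only. In these coordinates $\nabla^0=d_G+\nabla$. Along the direction $(\zeta,\zeta(x))$, for $\zeta\in\Vect(M)$, the connection $\nabla^1$ acts on vector fields by the Lie derivative. Since $\nabla$ has no torsion,
\begin{equation}\label{ealpha}
\nabla^1=\nabla^0+\alpha,\qquad \alpha(\zeta)=-\nabla\zeta,\qquad\alpha|_{TM}=0 .
\end{equation}
In particular each $\theta(a)$ is a sum of alternating multidifferential operators $\Vect(M)^j\to\Omega(M)$.

\begin{lem}\label{lpoint}
Let $B$ be a point and $x\in M$. Restricting $\theta$ to $G\times\{x\}$ gives a quasi-isomorphism $\Lambda V\to C(\an)$, where $\an$ is the algebra of jets at $x$. Restricting $\eta$ to $S\times\{x\}$ gives the pullback, under evaluation at $x$, of a quasi-isomorphism $\Lambda V\to\Omega(X)$.
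\end{lem}

\begin{proof}
In both cases $\nabla^0$ becomes the trivial connection, so the maps factor through $\Wb$. In normal coordinates at $x$, the form \eqref{ealpha} is the standard projection of $\an$ onto its subalgebra $\mathfrak{gl}_n$ of linear fields. The theorem of Gelfand and Fuks (\cite{GF70}, \cite[Ch.~2, \S2]{Fuk}) says that its Chern and Chern--Simons forms define a quasi-isomorphism $\Wb\to C(\an)$. The nonzero constants in \eqref{ereal} only amount to an automorphism of $\Wb$.

In the second case, the Chern forms give a quasi-isomorphism $R'/J\to\Omega(Z)$, and the images of the $y_k$ restrict to the primitive generators of the cohomology of the fibre $\GL_n(\C)$ of $X\to Z$. By the Leray spectral sequence $\Omega(Z)\otimes\Lambda(y_k)\to\Omega(X)$ is a quasi-isomorphism, hence so is $\Wb\to\Omega(X)$.
\end{proof}

\section{The algebra of fibrewise currents}\label{scur}

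\subsection{Currents along the fibres}
For a finite-dimensional manifold $N$, let $\D(N)$ be the continuous dual of $\Omega(N)$, with the dual of $\Omega^j(N)$ in degree $-j$. This is the complex of compactly supported currents, and it computes the homology of $N$.

For a finite set $I$, let $E^I$ be the $I$-fold fibre product of $E$ over $B$. In a trivialization over $U$ one has $\Omega(E^I|_U)=\Omega(U;\Omega(M^I))$. An element $K\in\Omega(U;\D(M^I))$ thus defines an $\Omega(T)$-linear map
\[ K:\Omega(E_T^I)\longrightarrow\Omega(T) \]
for every manifold $T\to U$, naturally in $T$. A change of trivialization acts on $\Omega(U;\Omega(M^I))$ through an invertible form on $U$ with values in the bounded operators on $\Omega(M^I)$. Hence this class of maps does not depend on the trivialization, and defines a sheaf $\K_I$ on $B$, with $\K_\emptyset=\Omega_B$. It carries the following operations:
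\begin{itemize}
\item[-] the differential $\partial K=d\circ K-(-1)^{|K|}K\circ d$;
\item[-] multiplication by forms on $E^I$, hence a right action of $R^{\otimes I}$;
\item[-] the direct image $\Delta_{f*}:\K_{I'}\to\K_I$ along the map $\Delta_f:E^{I'}\to E^I$ induced by $f:I\to I'$;
\item[-] the external product $\K_I\otimes\K_{I'}\to\K_{I\sqcup I'}$, which is associative and graded commutative by Fubini's theorem for currents.
\end{itemize}

\begin{df}
For $U\subset B$ open, $\P(U)$ is the quotient of the complex $\bigoplus_I\K_I(U)\otimes_{R^{\otimes I}}\m^{\otimes I}$ by the relations
\[ \Delta_{f*}K\otimes a=K\otimes f_*a\qquad (f:I\to I',\ K\in\K_{I'}(U),\ a\in\m^{\otimes I}). \]
Here $I$ runs over the sets $\{1,\ldots,k\}$, $k\geq 0$, and $f_*$ multiplies the factors lying in each fibre of $f$. The external product makes $\P(U)$ a commutative differential graded $\Omega(U)$-algebra.
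\end{df}

As a functor of $I$, the graded space $(\Lambda V)^{\otimes I}$ is the sum over $k$ of the $\mathfrak S_k$-coinvariants of $\R[I^k]\otimes V^{\otimes k}$. The Yoneda lemma therefore gives, if we forget differentials,
\begin{equation}\label{efree}
\P(U)=\bigoplus_{k\geq0}\big(\K_k(U)\otimes V^{\otimes k}\big)_{\mathfrak S_k}.
\end{equation}
The $k$-th summand lives in degrees $\geq k(n+1)$. In a given degree only a finite-dimensional part of $\bigoplus_kV^{\otimes k}$ occurs. So $\P$ is a sheaf, and a module over $C^\infty_B$ in each degree. By Lemma \ref{lweight}, weights define an increasing, exhaustive filtration of $\P$ by subcomplexes, starting in weight $0$, whose associated graded complex is \eqref{efree} with the differential $\partial$ alone.

\subsection{Integration}
Let $\phi:\m\to\Omega(E_T)$ be a homomorphism of differential graded $R$-algebras. Define
\begin{equation}\label{esharp}
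\phi^\sharp(K\otimes a_1\otimes\cdots\otimes a_k)=K\big(\pr_1^*\phi(a_1)\wedge\cdots\wedge\pr_k^*\phi(a_k)\big).
\end{equation}
This respects the relations because $\phi$ is $R$-linear, unital and multiplicative. It commutes with differentials by the definition of $\partial$, and with products by that of the external product. So $\phi^\sharp:\P(U)\to\Omega(T|_U)$ is a homomorphism of differential graded $\Omega(U)$-algebras. By naturality in $T$, applied to the action of $G$ on $Q$, the forms in the image of $\theta^\sharp$ are invariant. We have constructed morphisms of sheaves
\begin{equation}\label{emaps}
\Omega(Q|_U)^G\stackrel{\theta^\sharp}{\longleftarrow}\P(U)\stackrel{\eta^\sharp}{\longrightarrow}\Omega(S_Q|_U).
\end{equation}

\begin{prop}\label{preduce}
Suppose that $\theta^\sharp$ and $\eta^\sharp$ are quasi-isomorphisms when $B$ is a point, for every metric on $M$. Then they are quasi-isomorphisms on global sections for every $Q\to B$.
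\end{prop}

\begin{proof}
Let $U$ be a convex chart around $b\in B$ over which $Q$ is trivial. We claim that for each of the three complexes in \eqref{emaps}, restriction to the fibre over $b$ is a quasi-isomorphism. For $\Omega(U\times G)^G$ and $\Omega(U\times S)$, use the homotopy operator of the radial contraction of $U$, which commutes with $G$. For $\P(U)$, pass to the graded complex of the weight filtration and apply the same operator to $\K_k(U)=\Omega(U;\D(M^k))$.

Restriction to $b$ commutes with $\theta^\sharp$ and $\eta^\sharp$. These are therefore quasi-isomorphisms on a basis of open sets, hence on stalks. The three complexes of sheaves are bounded below and consist of $C^\infty_B$-modules, which are fine. So the maps on global sections are quasi-isomorphisms.
\end{proof}

\section{The comparison theorems}\label{scomp}

Until Subsection \ref{send}, $B$ is a point and we write $P(M)$ for $\P(B)$. For $U\subset M$ open, let $P(U)\subset P(M)$ be the subalgebra given by the currents with support in $U^k$.

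Call \emph{disc} a nonempty, strongly convex open subset of $M$ whose diameter is smaller than the injectivity radius. A disc is star-shaped in normal coordinates at any of its points. A \emph{multidisc} is a disjoint union of $m\geq0$ discs. Multidiscs are stable under finite intersections.

\subsection{Gelfand--Fuks cochains}
Let $M^k_r\subset M^k$ be the closed set of tuples with at most $r$ distinct entries. Let $F_rP(U)$ be the part of \eqref{efree} given by currents with support in $U^k\cap M^k_r$. A cochain of degree $j$ in $C(M)$ is a distribution on $M^j$, and we let $F_rC(U)$ consist of those with support in $U^j\cap M^j_r$. Both are subcomplexes, since the differentials are made of local operators and of direct images which repeat or omit entries. Moreover $\theta^\sharp$ maps $F_rP(U)$ into $F_rC(U)$. Indeed, the $\theta(v)$ are multidifferential operators, so each tuple in the support of \eqref{esharp} takes its entries from a single tuple in the support of $K$.

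Let $U$ be a multidisc, and choose a centre $x_i$ in each of its $m$ components. The elements $\delta_{x_i}\otimes v$ generate a subalgebra $(\Lambda V)^{\otimes m}\subset P(U)$, which is stable under $d$ because $R^+$ annihilates Dirac masses. The cochains supported at the centres form a subalgebra $C(\an)^{\otimes m}\subset C(M)$. In both, $F_r$ is spanned by the tensors with at most $r$ factors of positive degree.

\begin{lem}\label{ldilate}
The inclusions $F_r(\Lambda V)^{\otimes m}\subset F_rP(U)$ and $F_rC(\an)^{\otimes m}\subset F_rC(U)$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
For $0\leq t\leq1$, let $h_t:U\to U$ be multiplication by $t$ in the normal coordinates at the centres. The trajectory of a compact subset of $U^k\cap M^k_r$ under $(h_t)$ is again a compact subset of $U^k\cap M^k_r$. So the homotopy formula retracts the complex of currents with such supports onto the span of the Dirac masses at tuples of centres lying in $M^k_r$. The weight filtration now gives the first assertion.

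For the second, let $c\in F_rC(U)$ have degree $j$, regard it as a cochain on $\Vect(U)$, and put $c_t=c(h_t^*\,\cdot\,,\ldots,h_t^*\,\cdot\,)$ for $t>0$. Since $(h_t^*\zeta)(x)=t^{-1}\zeta(tx)$, the curve $t^jc_t$ is smooth on $[0,1]$. Taylor's formula gives a unique decomposition
\[ c_t=\sum_{l=-j}^{0}t^lc^{(l)}+t\,\rho(t), \]
where $\rho$ is a smooth curve in $F_rC(U)$, supported in a fixed compact set. The $c^{(l)}$ depend only on jets at the centres, so they lie in $F_rC(\an)^{\otimes m}$. By uniqueness, the decomposition commutes with $d$. Let $\iota$ be the contraction with the Euler vector field of $U$. Cartan's formula reads $t\partial_tc_t=-(d\iota+\iota d)c_t$, and uniqueness again gives $\partial_t(t\rho)=-(d\iota+\iota d)\rho$. Hence
\[ Hc=-\int_0^1\iota\rho(t)\,dt\qquad\text{satisfies}\qquad(dH+Hd)c=c-\sum_lc^{(l)} . \]
The operator $H$ preserves both $F_rC(U)$ and $F_rC(\an)^{\otimes m}$, so it contracts their quotient.
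\end{proof}

\begin{prop}\label{pGF}
The map $\theta^\sharp:P(M)\to C(M)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lpoint} and the K\"unneth formula, $F_r(\Lambda V)^{\otimes m}\to F_rC(\an)^{\otimes m}$ is a quasi-isomorphism. By Lemma \ref{ldilate}, so is $F_rP(U)\to F_rC(U)$ for every multidisc $U$.

Fix $r\geq1$. Since $M^r$ is compact, there are multidiscs $U_1,\ldots,U_N$ such that any $r$ points of $M$ lie in one of them. The sets $U_a^k$ then cover $M^k_r$ for every $k$. For $F=F_rP$ or $F=F_rC$, the finite \v Cech complex
\[ 0\to F(U_1\cap\cdots\cap U_N)\to\cdots\to\bigoplus_{a<b}F(U_a\cap U_b)\to\bigoplus_aF(U_a)\to F(M)\to0 \]
is exact (note that $F(\emptyset)=\R$). Indeed, before taking symmetries into account, it is contracted by a partition of unity on $M^k$ subordinate to the $U_a^k$ and the complement of $M^k_r$, and taking $\mathfrak S_k$-invariants or coinvariants is exact. It follows that $F_rP(M)\to F_rC(M)$ is a quasi-isomorphism. Now take the union over $r$.
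\end{proof}

\subsection{Spaces of sections}

\begin{lem}\label{ltor}
For open sets $U_1,U_2\subset M$ with intersection $U_0$, multiplication induces an isomorphism
\[ \Tor^{P(U_0)}\big(P(U_1),P(U_2)\big)\longrightarrow H^\bullet\big(P(U_1\cup U_2)\big). \]
\end{lem}

\begin{proof}
Compute $\Tor$ with the two-sided bar complex, filtered by total weight. This allows us to replace $P$ by its associated graded algebra. By the K\"unneth formula, $\D(U)^{\otimes k}\to\D(U^k)$ is a quasi-isomorphism, so we may further replace it by the free algebra $P'(U)=\Lambda(\D(U)\otimes V)$. Now $\D(U_0)$ is a subcomplex of the bounded complex $\D(U_1)$, so $P'(U_1)$ is a semifree $P'(U_0)$-module. Finally, the exact sequence
\[ 0\to\D(U_0)\to\D(U_1)\oplus\D(U_2)\to\D(U_1\cup U_2)\to0 \]
shows that $P'(U_1)\otimes_{P'(U_0)}P'(U_2)=P'(U_1\cup U_2)$.
\end{proof}

\begin{prop}\label{psec}
The map $\eta^\sharp:P(M)\to\Omega(S)$ is a quasi-isomorphism.
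\end{prop}

\begin{proof}
Let $Y(U)$ be the simplicial set whose $p$-simplices are the smooth families, parametrized by $\Delta^p$, of fibrewise bijective bundle maps $TU\otimes\C\to\xi$. By Whitney approximation, it has the weak homotopy type of the space of continuous sections over $U$. Applying Subsection \ref{stwo} and \eqref{esharp} to each simplex gives homomorphisms
\begin{equation}\label{eY}
P(U)\longrightarrow A(Y(U)),
\end{equation}
natural in $U$. For $U=M$, this is $\eta^\sharp$ followed by the quasi-isomorphism $\Omega(S)\to A(\Sing S)$. We show by induction on $m$ that \eqref{eY} is a quasi-isomorphism whenever $U$ is a union of $m$ discs, not necessarily disjoint.

The case $m=0$ is trivial. If $U$ is a disc with centre $x$, evaluation at $x$ is a weak equivalence $Y(U)\to\Sing X$, and we conclude by Lemmas \ref{lpoint} and \ref{ldilate}.

In general, write $U=U_1\cup U_2$, where $U_2$ is a disc and both $U_1$ and $U_0=U_1\cap U_2$ are unions of fewer than $m$ discs. Then $Y(U)$ is the homotopy pullback of $Y(U_1)\to Y(U_0)\leftarrow Y(U_2)$. These three spaces are $n$-connected by obstruction theory, since $X$ is $2n$-connected. Their real cohomology is of finite type, by the induction hypothesis and the weight filtration. Under these conditions the Eilenberg--Moore theorem (\cite[\S7 and \S15]{FHT}) asserts that
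\[ \Tor^{A(Y(U_0))}\big(A(Y(U_1)),A(Y(U_2))\big)\longrightarrow H^\bullet(Y(U);\R) \]
is bijective. Comparison with Lemma \ref{ltor} completes the induction.
\end{proof}

\subsection{Proof of the main results}\label{send}
Propositions \ref{pGF} and \ref{psec} are the hypotheses of Proposition \ref{preduce}, so Theorem \ref{tfam} is proved. Apply it to $Q=\E$. Together with Proposition \ref{pvanest}, it gives multiplicative quasi-isomorphisms
\begin{equation}\label{echain}
C^\bullet_\sm(G)\longrightarrow D\longleftarrow\Omega(\E)^G\stackrel{\theta^\sharp}{\longleftarrow}\P(\E/G)\stackrel{\eta^\sharp}{\longrightarrow}\Omega(\E\times_GS),
\end{equation}
the last two of which are $\Omega(\E/G)$-linear. De Rham's theorem joins the last algebra to the singular cochains of $EG\times_GS$. This proves Theorem \ref{tmain}.\qed

\section{The stable cohomology ring for surfaces}\label{ssurf}

Let $M=\Sigma_g$ and $G=\Diff_+(\Sigma_g)$, and write $X_{\SO(2)}=E\SO(2)\times_{\SO(2)}X$. The space $EG\times_GS$ classifies oriented surface bundles with a lift of the vertical tangent bundle along $X_{\SO(2)}\to B\SO(2)$. Fibre integration thus assigns a class $\kappa(u)\in H^{j-2}(EG\times_GS;\R)$ to each $u\in H^j(X_{\SO(2)};\R)$. We use the Madsen--Weiss theorem and homological stability for this tangential structure (\cite{GMTW}, \cite{RW}, applied as in \cite[Theorem 1.4 and \S7]{Nar}), in the following form.

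\begin{thm}\label{tMW}
The ring homomorphism to $H^\bullet(EG\times_GS;\R)$ from the free graded commutative algebra on the classes $\kappa(u)$, where $u$ runs over a homogeneous basis of $H^{>2}(X_{\SO(2)};\R)$, is bijective in degrees at most $(2g-2)/3$.
\end{thm}

Let $e$ denote the Euler form of $\nabla^0$. Then $\R[e]$ is an $R$-algebra through $c_1\mapsto0$, $c_2\mapsto-e^2$.

\begin{lem}\label{lbasis}
The algebra $\R[e]\otimes_RW$ computes $H^\bullet(X_{\SO(2)};\R)$, and its cohomology has the basis
\[ 1,\quad e,\quad e^2,\quad e^3,\quad y_1c_1'^2,\quad y_1c_2',\quad e\,y_1c_1'^2,\quad e\,y_1c_2' . \]
\end{lem}

\begin{proof}
Apply the construction of $\eta$ to the bundle with fibre $X$ associated to the universal oriented plane bundle. The resulting map from $\R[e]\otimes_RW$ is a cohomology isomorphism on the base $B\SO(2)$, and on the fibre by Lemma \ref{lpoint}. This gives the first assertion. As $dy_2=c_2'+e^2$ is not a zero divisor in $\R[e]\otimes R'/J$, dividing by $y_2$ and $dy_2$ does not change the cohomology. What remains is
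\[ \Lambda(y_1)\otimes\R[e,c_1']/(c_1'^3,\ c_1'e^2,\ e^4),\qquad dy_1=c_1' . \]
On the second factor, multiplication by $c'_1$ has cokernel spanned by $1,e,e^2,e^3$ and kernel spanned by $c_1'^2,\,e^2,\,ec_1'^2,\,e^3$. Since $c'_2=-e^2$ in the quotient, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsurf}]
Represent a class $u$ of Lemma \ref{lbasis} by a cocycle $\sum_je^j\otimes a_j$ of $\R[e]\otimes_R\m$. Let $K_j\in\K_1(\E/G)$ be multiplication by $e^j$ followed by integration along the fibre. Then $\sum_jK_j\otimes a_j$ is a cocycle of $\P(\E/G)$. Its image under $\eta^\sharp$ represents $\kappa(u)$, and its image under $\theta^\sharp$ is the fibre integral of the corresponding secondary form. So \eqref{echain} matches the generators of Theorem \ref{tMW} with the classes of the invariant forms
\begin{align*}
\kappa_1&=\int_{\Sigma_g}e^2,& u_3&=\int_{\Sigma_g}y_1c_1'^2,& u_3'&=\int_{\Sigma_g}y_1c_2',\\
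\kappa_2&=\int_{\Sigma_g}e^3,& u_5&=\int_{\Sigma_g}e\,y_1c_1'^2,& u_5'&=\int_{\Sigma_g}e\,y_1c_2' .
\end{align*}
Since \eqref{echain} is multiplicative, these classes freely generate $H^\bullet_\sm(G)$ in the stated range.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bot} R. Bott, \emph{On the characteristic classes of groups of diffeomorphisms}, Enseign. Math. 23 (1977), 209--220.

\bibitem{BS} R. Bott, G. Segal, \emph{The cohomology of the vector fields on a manifold}, Topology 16 (1977), 285--298.

\bibitem{BT} R. Brooks, P. Trauber, \emph{The van Est theorem for groups of diffeomorphisms}, Hadronic J. 1 (1978).

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Math. 205, Springer, 2001.

\bibitem{Fuk} D. B. Fuks, \emph{Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, 1986.

\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann, M. Weiss, \emph{The homotopy type of the cobordism category}, Acta Math. 202 (2009), 195--239.

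\bibitem{GF69} I. M. Gelfand, D. B. Fuks, \emph{Cohomologies of the Lie algebra of tangent vector fields of a smooth manifold}, Funct. Anal. Appl. 3 (1969), 194--210.

\bibitem{GF70} I. M. Gelfand, D. B. Fuks, \emph{Cohomology of the Lie algebra of formal vector fields}, Math. USSR Izv. 4 (1970), 327--342.

\bibitem{Hae76} A. Haefliger, \emph{Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 503--532.

\bibitem{Hae78} A. Haefliger, \emph{On the Gelfand--Fuks cohomology}, Enseign. Math. 24 (1978), 143--160.

\bibitem{Hae82} A. Haefliger, \emph{Rational homotopy of the space of sections of a nilpotent bundle}, Trans. Amer. Math. Soc. 273 (1982), 609--620.

\bibitem{HK} B. Hennion, M. Kapranov, \emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, J. Amer. Math. Soc. 36 (2023), 311--396.

\bibitem{KM} A. Kriegl, P. W. Michor, \emph{The convenient setting of global analysis}, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.

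\bibitem{Nar} S. Nariman, \emph{The van Est isomorphism for diffeomorphism groups as homotopy descent}, arXiv:2612.10479.

\bibitem{Pir} T. Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 151--179.

\bibitem{Pri} N. Prigge, \emph{A note on relative Gelfand--Fuks cohomology of spheres}, 2026.

\bibitem{RW} O. Randal-Williams, \emph{Resolutions of moduli spaces and homological stability}, J. Eur. Math. Soc. 18 (2016), 1--81.

\end{thebibliography}

\end{document}
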